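\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Paragraph}[equation]{}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\rH}{\mathrm H}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\nBr}{{}_n\mathrm{Br}}
\newcommand{\nL}{{}_n\mathrm L}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Moving Ramification and Cyclic Length]
{Moving Ramification and Cyclic Length over the Function Field of a $p$-Adic Curve}
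\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a $p$-adic curve and let $n>1$ be prime to $p$.
Brussel, McKinnie, and Tengan proved that ${}_n\mathrm{Br}(F)$ is generated by
$\mathbb Z/n$-cyclic classes and has $\mathbb Z/n$-length two. We give a short proof.
Subtracting one cyclic class moves the ramification of a given class off the closed
fiber of a regular model. The ramification of the remainder passes through only
finitely many closed points, and a local calculation at these points shows that the
remainder is cyclic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a field and $n$ a positive integer invertible in $F$. An element $f\in F^*$
and a character $\theta\in\rH^1(F,\Z/n)$ have a cup product $(f,\theta)$ in
$\rH^2(F,\mu_n)=\nBr(F)$, and classes of this form are called {\it $\Z/n$-cyclic}.
Their index divides $n$. The {\it $\Z/n$-length} $\nL(F)$ is the least $N$, if there is
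one, such that every element of $\nBr(F)$ is a sum of $N$ such classes. It bounds the
{\it $n$-Brauer dimension}, the least $d$ such that all elements of $\nBr(F)$ have index
dividing $n^d$. The question whether the cyclic classes generate $\nBr(F)$ goes back to
Albert \cite{Al36}. The Merkurjev--Suslin theorem \cite{MS83} says that they do when
$\mu_n\subset F$, but it gives no bound on the length.

Now let $F$ be the function field of a $p$-adic curve, with $n>1$ prime to $p$. Saltman
showed that the $n$-Brauer dimension is two \cite{Sa97}, and that division algebras of
prime degree different from $p$ are cyclic \cite{Sa07}. For $n$ prime, the equality
$\nL(F)=2$ is due to Suresh \cite{Sur10} when $\mu_n\subset F$, and to Brussel and Tengan
\cite{BT14} in general. Brussel, McKinnie, and Tengan proved it for all $n$ in
\cite[Theorem 5.1]{BMT}, and theirs is the only proof in this generality that we know of.
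It rests on a gluing theory, built from absolute purity and proper base change, which lifts
characters from the closed fiber of a regular model so that they ramify only on a
preassigned family of transverse divisors. The model is blown up until the dual graph is
bipartite, two characters are lifted, and residues are compared on each type of divisor.

In this paper we prove the same theorem, for all $n$ and with no assumption on roots of
unity, without controlling where the lifted characters ramify. Given $\alpha\in\nBr(F)$,
let $\theta$ be {\it any} character that lifts the residues of $\alpha$ along the components
of the closed fiber. Let $\pi_1,\dots,\pi_r$ be equations for these components near a
suitable finite set of closed points, let $s$ vanish at those points and on the
ramification divisor of $\theta$, and put
\[
f=\prod_{i=1}^r\frac{\pi_i}{\pi_i+s^2}.
\]
The numerator makes $(f,\theta)$ cancel the ramification of $\alpha$ along the closed
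fiber. The ramification of $\theta$ is harmless, since $f=1$ there. The denominator replaces
the curve $\pi_i=0$ by the horizontal curve $\pi_i+s^2=0$, which agrees with it to first
order at the chosen points, so normal crossings are preserved there. A horizontal curve has
only one closed point. Splitting $\alpha-(f,\theta)$ by a cyclic extension is therefore a
problem at finitely many points, and we solve it with a symbol identity and the Chinese
remainder theorem.

The plan of subtracting a cyclic class and then killing the remaining ramification with a
cyclic extension is that of \cite{BMT}, and our example for the lower bound is essentially
theirs. Using the vanishing of the unramified Brauer group, and functions with prescribed
values in a semilocal ring, follows Saltman and Gabber \cite{Sa97}. The local normal form
in Lemma~\ref{local} goes back to \cite{Sa97} when roots of unity are present; see
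\cite[Section 5]{PPS} for the structure of these local classes in general. Building
characters from Kummer characters over a cyclotomic extension is a classical device in
proofs of the Grunwald--Wang theorem. What we add is the moving argument of
Section~\ref{moving}, which removes the need for gluing. The results we quote are listed
in Section~\ref{background}, and all of them predate \cite{Sa97}. We do not reprove the
results of \cite{BMT} for curves over complete fields with arbitrary residue field.

\section{Background and Conventions}\label{background}

\begin{Paragraph}{\bf Cyclic Classes.}\label{cyclic}
Let $E$ be a field in which $n$ is invertible. A {\it character} of $E$ is an element
$\theta\in\rH^1(E,\Z/n)$. It cuts out a cyclic extension $E(\theta)$ of degree $|\theta|$.
We say that $\theta$ {\it splits} $\beta\in\nBr(E)$ if $\beta_{E(\theta)}=0$. This holds if
and only if $\beta=(g,\theta)$ for some $g\in E^*$ (see \cite[Section 4.7]{GS}).

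Suppose $m\mid n$ and $\mu_m\subset E$, and fix an embedding $\mu_m\hookrightarrow\Z/n$.
Then each $h\in E^*$ has a {\it Kummer character} $[h]\in\rH^1(E,\Z/n)$, which cuts out
$E(\sqrt[m]{h})$. The symbol $(g,[h])$ is bimultiplicative, and it satisfies the usual
relations
\begin{equation}\label{symbols}
(-h,[h])=0,\qquad (g,[h])=-(h,[g]).
\end{equation}
\end{Paragraph}

\begin{Paragraph}{\bf Residues.}\label{residues}
Let $v$ be a discrete valuation on $E$ with valuation ring $\cO_v$, completion $E_v$, and
residue field $\kappa(v)$ of characteristic not dividing $n$. The residue map
$\partial_v:\nBr(E)\to\rH^1(\kappa(v),\Z/n)$ factors through $\nBr(E_v)$. Its kernel
$\nBr(\cO_v)$ consists of the classes {\it unramified} at $v$, and these remain unramified
at every extension of $v$. An unramified class or character has a {\it value} over
$\kappa(v)$. If $\theta$ is unramified at $v$, with value $\bar\theta$, then
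\begin{equation}\label{residueformula}
\partial_v(f,\theta)=v(f)\,\bar\theta .
\end{equation}
If $f$ is a unit with value $1$, then $f$ is an $n$-th power in $E_v$, so $(f,\theta)$ is
unramified at $v$ for {\it every} $\theta$.

For the lower bound only, we need the Nakayama--Witt formula \cite[Theorem 5.15]{JW}: if
$\pi$ is a uniformizer and $\theta$ and $\gamma\in\nBr(E)$ are unramified, with values
$\bar\theta$ and $\bar\gamma$, then
\begin{equation}\label{index}
\ind\big((\gamma+(\pi,\theta))_{E_v}\big)
=|\bar\theta|\cdot\ind\big(\bar\gamma_{\kappa(v)(\bar\theta)}\big).
\end{equation}
\end{Paragraph}

\begin{Paragraph}{\bf Basic Setup.}\label{setup}
From now on $F$ is the function field of a $p$-adic curve, that is, a finitely generated
extension of $\Q_p$ of transcendence degree one, and $n$ is prime to $p$. A {\it model} of
$F$ is a regular integral scheme $X$, projective and flat over $\Z_p$, with function field
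$F$. We write $C=C_1\cup\dots\cup C_r$ for its reduced closed fiber. The prime divisors
$C_i$ are {\it vertical}, and all others are {\it horizontal}. A horizontal prime divisor is
finite over $\Z_p$, so it is the spectrum of a complete local domain. In particular
{\it it has exactly one closed point}.

For a closed point $z\in X$, the local ring $\cO_{X,z}$ has dimension two and finite residue
field $\kappa(z)$. We write $\fm_z$ for its maximal ideal, $A_z$ for its henselization, and
$F_z$ for the fraction field of $A_z$. Every height one prime of $A_z$, or of a finite
\'etale extension of $A_z$, lies over a prime divisor of $X$ through $z$. For a finite
nonempty set $S$ of closed points, the semilocal ring $\cO_{X,S}$ is a regular domain, hence
factorial.

Let $D_\alpha$ and $D_\theta$ denote the unions of the finitely many prime divisors at which
a Brauer class $\alpha$ or a character $\theta$ ramifies. By resolution of singularities for
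surfaces \cite[Sections 8.3 and 9.2]{Liu}, for each $\alpha\in\nBr(F)$ there is a model on
which $C\cup D_\alpha$ has {\it normal crossings}. By this we mean that at each closed point
there are regular parameters $x,y$ such that each component through the point is defined by
$x$ or by $y$.
\end{Paragraph}

\begin{Paragraph}{\bf Purity and Reciprocity.}\label{purity}
Let $A$ be an excellent regular local ring of dimension at most two in which $n$ is
invertible, and let $E$ be its fraction field.
\begin{enumerate}[(a)]
\item
A character of $E$, or a class in $\nBr(E)$, that is unramified at all height one primes
comes from $\rH^1(A,\Z/n)$, respectively $\Br(A)$
(\cite[X.3.1]{SGA1}, \cite[Proposition 7.4]{AG}).
\item
If $A$ is henselian with finite residue field $\kappa$, then $\Br(A)=\Br(\kappa)=0$ and
$\rH^1(A,\Z/n)=\rH^1(\kappa,\Z/n)\simeq\Z/n$. We call the characters of $E$ in this
subgroup {\it constant}.
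\item
If $A$ has regular parameters $x,y$ and $\beta\in\nBr(E)$ is unramified at all height one
primes other than $(y)$, then the residue of $\beta$ at $(y)$ is unramified for the discrete
valuation ring $A/(y)$. This is a case of the reciprocity law of \cite[Section 1]{Ka86}.
\end{enumerate}
\end{Paragraph}

\begin{Paragraph}{\bf Two Global Theorems.}\label{global}
We use the following facts, which are also used in \cite{BMT}.
\begin{enumerate}[(a)]
\item
{\it A class in $\nBr(F)$ that is unramified at every prime divisor of a model is zero.}
This follows from purity, Grothendieck's \cite[Th\'eor\`eme 3.1]{Gr68}, and class field
theory; see \cite[Theorem 4.5]{Br10}.
\item
{\it Let $E$ be a field of characteristic zero with $E(\mu_n)/E$ cyclic, and let
$v_1,\dots,v_r$ be inequivalent discrete valuations on $E$. Then
$\rH^1(E,\Z/n)\to\prod_i\rH^1(E_{v_i},\Z/n)$ is surjective.}
This is the Grunwald--Wang theorem for general fields, \cite[Theorem 5.10]{Sa82}; see also
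\cite{LR}. It applies to $F$ because $\Q_p(\mu_n)/\Q_p$ is unramified, hence cyclic.
\end{enumerate}
\end{Paragraph}

\section{Moving Ramification off the Closed Fiber}\label{moving}

We subtract a cyclic class from $\alpha$ so as to make its ramification horizontal, while
keeping a simple description at every closed point.

\begin{Theorem}\label{move}
Let $\alpha\in\nBr(F)$, and let $X$ be a model on which $C\cup D_\alpha$ has normal
crossings. There exist $f\in F^*$ and $\theta\in\rH^1(F,\Z/n)$ such that
$\beta=\alpha-(f,\theta)$ is unramified at every $C_i$, and such that at each closed point
$z$ at least one of the following holds.
\begin{enumerate}[\rm (i)]
\item
There are regular parameters $x,y\in\cO_{X,z}$, neither vanishing on a vertical divisor,
such that $D_\beta\cap\Spec\cO_{X,z}$ is contained in the locus $xy=0$.
\item
The class $\beta_{F_z}$ is split by a constant character.
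\end{enumerate}
\end{Theorem}

\begin{proof}
By \ref{global}(b) there is a character $\theta$ of $F$ that is unramified at each $C_i$,
with value $\partial_{C_i}(\alpha)$. Thus $D_\theta$ is horizontal. Choose a finite set $S$
of closed points that meets every $C_i$ and contains the closed point of every horizontal
component of $D_\alpha\cup D_\theta$. Let $\pi_i\in\cO_{X,S}$ be a prime element defining
$C_i$. No $C_i$ is contained in $S\cup D_\theta$, so by prime avoidance some
$s\in\cO_{X,S}$ vanishes on $S\cup D_\theta$ and is divisible by no $\pi_i$. Set
\[
\pi_i'=\pi_i+s^2,\qquad f=\prod_{i=1}^r\pi_i/\pi_i',\qquad \beta=\alpha-(f,\theta).
\]
Note that $\pi_i'\equiv\pi_i\pmod{\fm_z^2}$ for all $z\in S$.

We claim that no $\pi_j$ divides any $\pi_i'$. For $j=i$ this holds by the choice of $s$.
For $j\neq i$, take $z\in S\cap C_j$. Either $z\notin C_i$ and $\pi_i'$ is a unit at $z$, or
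$z\in C_i$ and $\pi_i',\pi_j$ are regular parameters at $z$. This proves the claim. Hence
$v_{C_j}(f)=1$, and $\partial_{C_j}(\beta)=0$ for all $j$ by \eqref{residueformula}.

Suppose $z\in S$; we prove (i). Take regular parameters at $z$ that define the components
of $C\cup D_\alpha$ through $z$, using $\pi_i$ for $C_i$. Replace each $\pi_i$ that occurs
by $\pi_i'$, and call the resulting pair $x,y$. These are again regular parameters, and
neither vanishes on a vertical divisor. Let $P$ be a horizontal prime divisor through $z$ on
which $xy$ does not vanish. Then $\alpha$ is unramified at $P$. Moreover all $\pi_i$ and
$\pi_i'$ are units at the generic point of $P$, since each $\pi_i'$ is $x$, $y$, or a unit
at $z$. If $P\not\subset D_\theta$, then $(f,\theta)$ is unramified at $P$ by
\eqref{residueformula}. If $P\subset D_\theta$, then $s$ vanishes on $P$, so $f$ has value
$1$ at $P$, and again $(f,\theta)$ is unramified. Thus $P\not\subset D_\beta$.

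Suppose $z\notin S$; we prove (ii). No component of $D_\theta$ passes through $z$, so
$\theta_{F_z}$ is constant by \ref{purity}(a). Therefore $E=F_z(\theta)$ is the fraction
field of a finite \'etale local $A_z$-algebra $B$. Over $E$ we have $\alpha_E=\beta_E$. Now
$\alpha$ is unramified at the horizontal divisors through $z$, and $\beta$ is unramified at
the vertical ones. So $\beta_E$ is unramified at every height one prime of $B$, and
$\beta_E=0$ by \ref{purity}(a,b).
\end{proof}

\section{Cyclic Classes with Horizontal Ramification}

Fix a model $X$. We show that the class $\beta$ of Theorem~\ref{move} is cyclic, by finding
a splitting character at each closed point and then realizing finitely many of these by one
character of $F$.

\begin{Definition}\label{elementary}
Let $z$ be a closed point and put $m_z=\gcd(n,|\kappa(z)|-1)$. Then $\mu_{m_z}\subset A_z$,
and we form Kummer characters of $F_z$ with $m=m_z$. A character of $F_z$ is
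{\it elementary} if it equals $c+[t]$, where $c$ is constant and $t\in\cO_{X,z}$ is a
nonzero element that vanishes on no vertical divisor. The elementary characters form a
group, which contains the constant ones.
\end{Definition}

\begin{Lemma}\label{local}
If $\beta\in\nBr(F)$ satisfies condition {\rm (i)} of Theorem~\ref{move} at $z$, then
$\beta_{F_z}$ is split by an elementary character.
\end{Lemma}

\begin{proof}
We work over $F_z$, where $\beta$ is unramified at all height one primes of $A_z$ except
possibly $(x)$ and $(y)$. The ring $A_z/(x)$ is a henselian discrete valuation ring with
uniformizer $\bar y$ and residue field $\kappa(z)$. The restriction to inertia of a
character of its fraction field is a Frobenius-invariant homomorphism $\mu_n\to\Z/n$. These
homomorphisms form a cyclic group of order $m_z$, generated by the restriction of
$[\bar y]$. Hence the residue of $\beta$ at $(x)$ is the value of $a+j[y]$, for some constant
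character $a$ and some integer $j$.

By \eqref{residueformula} the class $\beta-(x,a+j[y])$ ramifies at most at $(y)$. By
\ref{purity}(c) its residue there is the value of a constant character $b$. Subtracting
$(y,b)$ leaves an unramified class, which is zero by \ref{purity}(a,b). Thus
\[
\beta=(x,a)+(y,b)+j\,(x,[y]).
\]

Suppose first that one of $a,b$ is a multiple of the other. We use \eqref{symbols}, and the
fact that $(-1,a)=(-1,b)=0$ since $\Br(A_z)=0$. Expanding the right-hand sides gives
\begin{align*}
\beta&=\big(x(-y)^k,\;a+j[y]\big)&&\text{if }b=ka,\\
\beta&=\big(y(-x)^k,\;b-j[x]\big)&&\text{if }a=kb.
\end{align*}
In either case $\beta$ is split by an elementary character.

In general let $e_\ell\in\Z/n$, for primes $\ell\mid n$, be the idempotents of the primary
decomposition. The characters $e_\ell a$ and $e_\ell b$ lie in a cyclic $\ell$-group, so one
is a multiple of the other. The formulas above, applied to $e_\ell a$, $e_\ell b$, and
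$e_\ell j$, show that $e_\ell\beta$ is split by an elementary character $\psi_\ell$ of
$\ell$-power order. The field cut out by $\sum_\ell\psi_\ell$ contains every
$F_z(\psi_\ell)$, so it splits $\beta$.
\end{proof}

\begin{Lemma}\label{approx}
Let $T$ be a finite set of closed points of $X$, and for each $z\in T$ let $\psi_z$ be an
elementary character of $F_z$. Then some $\psi\in\rH^1(F,\Z/n)$ satisfies
$\psi_{F_z}=\psi_z$ for all $z\in T$.
\end{Lemma}

\begin{proof}
By additivity we may assume that the given characters vanish except at one point $z$, and
that $\psi_z$ is either constant or equal to $[t]$ with $t$ as in
Definition~\ref{elementary}. Put $m=n$ in the first case and $m=m_z$ in the second. Let
$F'=F(\mu_m)$, and let $X'$ be the normalization of $X$ in $F'$. It is a model of $F'$,
finite \'etale over $X$. Let $T'\subset X'$ be the preimage of $T$, and fix $z'\in T'$ over
$z$.

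There is a nonzero $h_0\in\cO_{X',z'}$, vanishing on no vertical divisor, such that
\[
\psi_z=\cor_{F'_{z'}/F_z}[h_0].
\]
Indeed, in the second case $F'_{z'}=F_z$, and we take $h_0=t$, using on $F'$ the embedding
$\mu_m\hookrightarrow\Z/n$ chosen for $F_z$. In the first case every constant character of
$F'_{z'}$ is the Kummer character of a unit of $\cO_{X',z'}$. Corestriction is bijective on
characters of finite fields, because $\cor\chi$ and $\chi$ take the same value on the
respective Frobenius elements. So a suitable unit $h_0$ exists.

The prime divisors through $z'$ on which $h_0$ vanishes are horizontal, so they contain no
other point of $T'$. Since $\cO_{X',T'}$ is factorial, it has an element $h$ such that
$h/h_0$ is a unit at $z'$ and $h$ is a unit at the other points of $T'$. By the Chinese
remainder theorem we may multiply $h$ by a unit of $\cO_{X',T'}$ so that each of these units
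has value $1$ at the point in question. By Hensel's lemma, $[h]$ then restricts to $[h_0]$
over $F'_{z'}$, and to zero over $F'_{u'}$ for all other $u'\in T'$.

Put $\psi=\cor_{F'/F}[h]$. For $u\in T$ we have $F'\otimes_FF_u=\prod_{u'\mapsto u}F'_{u'}$,
and so
\[
\psi_{F_u}=\sum_{u'\mapsto u}\cor_{F'_{u'}/F_u}[h].
\]
This is $\psi_z$ if $u=z$, and zero otherwise.
\end{proof}

\begin{Theorem}\label{horizontal}
Suppose $\beta\in\nBr(F)$ is unramified at every $C_i$, and $\beta_{F_z}$ is split by an
elementary character $\psi_z$ for each closed point $z$ of $D_\beta$. Then $\beta$ is
$\Z/n$-cyclic.
\end{Theorem}

\begin{proof}
Since $D_\beta$ is horizontal, its set $T$ of closed points is finite. Choose $\psi$ as in
Lemma~\ref{approx}, and let $L=F(\psi)$. By \ref{cyclic} it suffices to show $\beta_L=0$. By
\ref{global}(a), applied to $L$, it suffices to show that $\beta_L$ is unramified at the
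valuation $w$ of each prime divisor of a model of $L$. As $\Z_p\subset\cO_w$ and $X$ is
proper, $\cO_w$ dominates $\cO_{X,\xi}$ for some $\xi\in X$.

If $\xi\notin D_\beta$, then $\beta$ comes from $\Br(\cO_{X,\xi})$ by \ref{purity}(a), so
$\beta_L$ is unramified at $w$.

If $\xi\in D_\beta$, then $\xi$ is a point $z\in T$, or the generic point of a horizontal
divisor through a point $z\in T$. Let $\fp\subset\cO_{X,z}$ be the prime corresponding to
$\xi$. In both cases $\cO_{X,z}/\fp$ is a finite local $\Z_p$-algebra, hence henselian.
Therefore the map $\cO_{X,z}\to\cO_{X,z}/\fp\subset\kappa(w)$ extends to $A_z$. Since $A_z$
is a direct limit of \'etale $\cO_{X,z}$-algebras, Hensel's lemma lifts this extension to an
$\cO_{X,z}$-algebra map $A_z\to\widehat\cO_w$. The lift is injective because $F_z/F$ is
algebraic, so we obtain an $F$-embedding $F_z\subset L_w$. Now $\psi$ vanishes over $L_w$,
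so $L_w$ contains $F_z(\psi_z)$, which splits $\beta$. Hence $\beta_{L_w}=0$, and again
$\beta_L$ is unramified at $w$.
\end{proof}

\begin{Remark}
Classes with only vertical ramification behave differently: Tengan \cite{Te18} gives
examples of period $3$ that are not $\Z/3$-cyclic.
\end{Remark}

\section{$\Z/n$-Length and Brauer Dimension}

\begin{Theorem}\label{main}
Let $F$ be the function field of a $p$-adic curve, and let $n>1$ be prime to $p$. Every
class in $\nBr(F)$ is a sum of two $\Z/n$-cyclic classes, and some class has index $n^2$.
In particular $\nBr(F)$ is generated by $\Z/n$-cyclic classes, and $\nL(F)=2$.
\end{Theorem}

\begin{proof}
Let $\alpha\in\nBr(F)$, choose $X$ so that $C\cup D_\alpha$ has normal crossings, and write
$\alpha=(f,\theta)+\beta$ as in Theorem~\ref{move}. At each closed point $z$ the class
$\beta_{F_z}$ is split by an elementary character: by Lemma~\ref{local} in case (i), and by
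definition in case (ii). So $\beta$ is $\Z/n$-cyclic by Theorem~\ref{horizontal}. This proves
$\nL(F)\leq2$.

For the lower bound, take distinct closed points $z,u$ on the regular curve $C_1$, and
regular parameters $x,y$ at $z$ with $x$ defining $C_1$. By Lemma~\ref{approx} there are
characters $\chi,\psi$ of $F$ such that $\chi_{F_z}=0$, while $\chi_{F_u}$ and $\psi_{F_z}$
are constant of order $n$. Both are unramified at $C_1$, as one sees over $A_z$. Let
$\bar\chi,\bar\psi$ be their values over $\kappa(C_1)$. Then $\bar\chi$ has order $n$, and
$z$ splits completely in $M=\kappa(C_1)(\bar\chi)$. The class $(\bar y,\bar\psi)_M$ therefore
has a residue of order $n$ at a place over $z$, so it has index $n$. By \eqref{index}, the
class
\[
\delta=(y,\psi)+(x,\chi)
\]
has index $n^2$ over the completion of $F$ at $C_1$, hence also over $F$. As $n>1$, it is
not $\Z/n$-cyclic, and so $\nL(F)=2$.
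\end{proof}

As in \cite{BMT}, the theorem yields Saltman's result \cite[Theorem 3.4]{Sa97} and a
decomposability statement.

\begin{Corollary}
With $F$ and $n$ as in Theorem~\ref{main}, the $n$-Brauer dimension of $F$ is two, and every
central $F$-division algebra of period $n$ and index $n^2$ is a tensor product of two cyclic
algebras of degree $n$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{main}, each class in $\nBr(F)$ is represented by a tensor product of two
cyclic algebras of degree $n$. So its index divides $n^2$, and $\delta$ attains this bound.
A division algebra of index $n^2$ in the class has the same dimension as the tensor product,
and is therefore isomorphic to it.
\end{proof}

\end{document}
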